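\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\CGN}{C_{\rm GN}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[2D dipolar BECs at the stability threshold]{Ground states of 2D dipolar Bose-Einstein condensates at the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eychenne and Rougerie located the stability threshold of a dipolar condensate confined to a plane. They left open whether a ground state exists at the threshold when the dipoles are tilted at the magic angle. We prove that it does, in every smooth trap, whenever the contact interaction is repulsive or no stronger than the dipolar one, and also for weak dipoles. Outside a bounded exceptional range of purely attractive couplings, a dipolar condensate thus has a ground state if and only if its energy is bounded below. The key step is to show that the optimizers of the underlying Gagliardo-Nirenberg inequality are elongated in the attractive direction. We also find the behavior of ground states as the threshold is approached.
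\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a Bose-Einstein condensate (BEC) of magnetic atoms, a contact interaction of strength $\beta$ competes with an anisotropic, long-range dipolar interaction of strength $\lambda$, see the review~\cite{Lahaye}. In 3D the Gross-Pitaevskii energy is bounded below only when the total interaction is repulsive~\cite{BCW,CH}. Tight confinement to a plane leads to a 2D functional~\cite{Fischer,CRLB} which tolerates some attraction, because kinetic and interaction energies scale alike for a concentrating state.

After partial results by Bao, Ben Abdallah and Cai~\cite{BBC}, the admissible amount of attraction was found by Eychenne and Rougerie~\cite{ER}. Their criterion involves the best constant $C(a,b)$ in
\begin{equation}\label{eq:GN}
\int_{\R^2}\Big(a+\frac b2\,\frac{\xi_1^2-\xi_2^2}{|\xi|^2}\Big)\big|\widehat{|u|^2}(\xi)\big|^2d\xi\leq C(a,b)\int_{\R^2}|\nabla u|^2\int_{\R^2}|u|^2,
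\end{equation}
where $a,b$ depend on $\beta$, $\lambda$ and the component $n_3$ of the polarization normal to the plane. The optimizers of~\eqref{eq:GN} are also known as ground states of the Davey-Stewartson system~\cite{Cipolatti,PSSW}. By~\cite[Theorem~2.1]{ER}, the condensate has a ground state if $C(a,b)<1$, and its energy is unbounded below if $C(a,b)>1$. For $C(a,b)=1$, \cite[Theorem~2.2]{ER} gives the first conclusion if $\lambda(1-3n_3^2)<0$ and the second if $\lambda(1-3n_3^2)>0$.

Two questions are left open in~\cite{ER}. The first concerns $C(a,b)=1$ at the magic angle $n_3^2=1/3$, an angle which also appears in numerical work on dipolar solitons~\cite{Chen}. The energy is then bounded below, but states can shrink to a point at finite cost, and it was not known whether a ground state exists. Without dipoles the same two features are present, and Guo and Seiringer~\cite{GS} proved that there is none. The second question is to describe the ground states as $C(a,b)\uparrow1$, as is done in~\cite{GS} for $\lambda=0$.

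We show that a ground state does exist at the magic angle, for all parameters outside a bounded range specified below. A state concentrating at scale $L\to0$, with an optimizer $Q$ of~\eqref{eq:GN} as its profile, has energy
\begin{equation}\label{eq:intro}
\mathrm{const}-\frac{3\pi}{4}\,\lambda\Big(\int_{\R^2}(x_1^2-x_2^2)Q^2\Big)L^2|\log L|+O(L^2),
\end{equation}
and a smooth trap only affects the constant and the remainder. Concentration is therefore unfavorable if the quadrupole moment of $Q$ has the sign of $\lambda$. Such an elongation is expected physically~\cite{Lahaye}, and the anisotropy of $Q$ has been studied numerically~\cite{ABI}. We know of no earlier proof. The optimizers are not explicit, and the sign-changing kernel prevents the usual rearrangement arguments. Determining this sign is our main task. The second question is then answered by energy expansions.

\section{Main Results}

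We write $\hat f(\xi)=(2\pi)^{-1}\int f(x)e^{-i\xi\cdot x}dx$ and $T[u]=\int|\nabla u|^2$. The polar angles of $\xi$ and $x$ are $\theta$ and $\phi$ respectively. With $\rho=|u|^2$, the functional of~\cite[Section~2]{ER} is
\begin{equation}\label{eq:energy}
\cE_\beta[u]=\frac12T[u]+\int_{\R^2}V\rho+\frac12\int_{\R^2}m(\xi)|\hat\rho(\xi)|^2d\xi,
\end{equation}
where
$$
m(\xi)=\beta-\lambda+3\lambda n_3^2+3\lambda\int_\R\frac{(1-2n_3^2)\xi_1^2-n_3^2\xi_2^2}{|\xi|^2+s^2}\,d\mu(s),\qquad d\mu(s)=\frac{e^{-s^2/4\pi}}{2\pi}\,ds.
$$
A ground state is a minimizer for
$$E(\beta)=\inf\big\{\cE_\beta[u]\ \big|\ u\in H^1(\R^2),\ \|u\|_2=1\big\}.$$
Since $\cE_\beta[|u|]\leq\cE_\beta[u]$, we only consider non-negative states. The trap $V\geq0$ is always continuous and tends to $+\infty$ at infinity. We call it \emph{regular} if
\begin{equation}\label{eq:regular}
V(x)\leq V(x_0)+C|x-x_0|^2\quad\mbox{near some global minimum point }x_0.
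\end{equation}
Every $C^2$ trap is regular.

Set
$$a=\lambda-\beta+\frac{3\lambda}2(n_3^2-1),\qquad b=3\lambda(n_3^2-1),\qquad\nu=\frac{3\lambda}{4}(1-3n_3^2).$$
Since $\mu$ is a probability measure,
\begin{equation}\label{eq:split}
m=-w+\Big(\frac b2\cos2\theta-2\nu\Big)\int_\R\frac{s^2\,d\mu(s)}{|\xi|^2+s^2},\qquad w=a+\frac b2\cos2\theta.
\end{equation}
Let $F_\beta[u]=\int w|\hat\rho|^2$ be the left side of~\eqref{eq:GN}. For fixed $\lambda$ and $n_3$, the threshold $C(a,b)=1$ is reached at
\begin{equation}\label{eq:betac}
\beta_c=\sup_{\|u\|_2=1}\frac{F_0[u]-T[u]}{\int|u|^4},
\end{equation}
and $\beta>\beta_c$ is the stable side. The normalized optimizers form the set
$$\cQ=\Big\{Q\geq0\ \Big|\ \|Q\|_2^2=T[Q]=F_{\beta_c}[Q]=1,\ \int xQ^2=0\Big\}.$$

\begin{theorem}[\textbf{Ground states up to the threshold}]\label{thm:main}\mbox{}\\
There is a universal $\lambda_0>0$ with the following property. Let $\lambda\neq0$. If $n_3^2=1/3$ and $\beta=\beta_c$, assume that
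\begin{equation}\label{eq:hyp}
\beta\geq-|\lambda|\qquad\mbox{or}\qquad|\lambda|\geq4\qquad\mbox{or}\qquad|\lambda|\leq\lambda_0.
\end{equation}

\noindent\underline{\emph{(1, elongation of optimizers)}} If $n_3^2=1/3$ and $\beta=\beta_c$, every $Q\in\cQ$ satisfies
\begin{equation}\label{eq:elong}
\lambda\int_{\R^2}(x_1^2-x_2^2)\,Q^2>0.
\end{equation}

\noindent\underline{\emph{(2, existence criterion)}} For any $n_3$ and any regular trap, the following are equivalent:
\begin{itemize}
\item[(i)] there exists a ground state;
\item[(ii)] $E(\beta)>-\infty$;
\item[(iii)] either $\beta>\beta_c$, or $\beta=\beta_c$ and $\lambda(1-3n_3^2)\leq0$.
\end{itemize}
When they hold, minimizing sequences are precompact in $H^1(\R^2)$.

\medskip

\noindent\underline{\emph{(3, rough traps)}} If $n_3^2=1/3$ and $\beta=\beta_c$, there is a continuous radial trap for which $E(\beta)$ is finite and not attained. This item does not require~\eqref{eq:hyp}.
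\end{theorem}

We add some remarks.

\medskip

\noindent\textbf{1.} The new part of Item~2 is the case $\beta=\beta_c$, $n_3^2=1/3$. The other cases are due to~\cite{ER} and do not use~\eqref{eq:regular}. We include their proofs, which take a few lines in our setting. The equivalence of (i) and (ii) fails for $\lambda=0$ by~\cite{GS}. Item~3 shows that it also fails if~\eqref{eq:regular} is dropped.

\medskip

\noindent\textbf{2.} The first condition in~\eqref{eq:hyp} makes the classification complete for all $\beta\geq0$, and whenever $|\lambda|\geq|\beta|$. We expect that~\eqref{eq:hyp} is unnecessary, but we have not proved this. The constant $\lambda_0$ is not explicit, and the case
$$n_3^2=1/3,\qquad\beta=\beta_c<-|\lambda|,\qquad\lambda_0<|\lambda|<4$$
remains open. The only ingredient missing there is~\eqref{eq:elong}.

\medskip

\noindent\textbf{3.} Existence follows by pushing the energy strictly below the level where compactness is lost, in the manner of Brezis and Nirenberg~\cite{BN}. Under either of the first two conditions in~\eqref{eq:hyp}, the proof of~\eqref{eq:elong} is not perturbative and uses neither uniqueness nor symmetry of the optimizers.

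\bigskip

For a normalized $v$ and a function $f$ on $\R^2$, define the pair average
$$\langle f\rangle_v=\iint f(x-y)\,v(x)^2v(y)^2\,dx\,dy.$$
The profile of a concentrating state is selected by
$$\cG[Q]=\frac\nu2\log\int Q^4+\Big\langle\nu\log|x|-\frac b8\cos2\phi\Big\rangle_Q,\qquad\cG_*=\inf_{\cQ}\cG.$$

\begin{theorem}[\textbf{Approaching the threshold}]\label{thm:limit}\mbox{}\\
Let $\lambda\neq0$, let $\beta_n=\beta_c+\delta_n$ with $\delta_n\downarrow0$, and let $u_n$ be a ground state for $E(\beta_n)$.

\noindent(1) Assume that $\nu<0$, or that $\nu=0$, $V$ is regular and~\eqref{eq:hyp} holds at $\beta_c$. Then a subsequence of $(u_n)$ converges in $H^1$ to a ground state for $E(\beta_c)$.

\medskip

\noindent(2) Assume that $\nu>0$. Then, with the universal constant $c_0$ of~\eqref{eq:k0},
\begin{equation}\label{eq:asymp}
E(\beta_n)=\frac\nu2\log\frac{\delta_n}{\nu}+\frac\nu2-\nu c_0+\min V+\cG_*+o(1).
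\end{equation}
There are a minimizer $Q\in\cQ$ of $\cG$ and points $x_n$ such that, along a subsequence, $x_n$ tends to a global minimum point of $V$ and
$$\eps_nu_n(x_n+\eps_n\,\cdot)\to Q\quad\mbox{in }H^1,\qquad\eps_n=\Big(\frac{\delta_n}{\nu}\int Q^4\Big)^{1/2}.$$
\end{theorem}

In contrast with~\cite{GS}, the collapse rate does not depend on the trap. We follow the energy method used there, and by Phan~\cite{Phan} for self-gravitating condensates.

\medskip

Section~\ref{sec:shape} contains the proof of~\eqref{eq:elong}. Items~2 and~3 of Theorem~\ref{thm:main} are proved in Section~\ref{sec:exist}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.

\section{The shape of the high frequency optimizers}\label{sec:shape}

In this section $\beta=\beta_c$ and $F=F_{\beta_c}$, so that $F[u]\leq\|u\|_2^2\,T[u]$ on $H^1$. The compactness statement below is from~\cite[Section~3]{ER}. It holds for all $\lambda\in\R$ and all $n_3$.

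\begin{lemma}[\textbf{Compactness and decay}]\label{lem:compact}\mbox{}\\
The set $\cQ$ is not empty. Its elements are Schwartz functions solving
\begin{equation}\label{eq:EL}
-\Delta Q+Q=2\big(w(D)Q^2\big)Q.
\end{equation}
If $v_n\geq0$, $\|v_n\|_2^2=T[v_n]=1$ and $F[v_n]\to1$, then a subsequence of translates of $v_n$ converges in $H^1$ to an element of $\cQ$.
\end{lemma}

\begin{proof}
Such sequences exist by~\eqref{eq:betac} and scaling. Since $|F[v]|\leq C\|v\|_4^4$, Lions' lemma~\cite{Lions} gives a weak limit $v\neq0$ after translation and extraction. For $r_n=v_n-v$ we have $vr_n\to0$ strongly and $r_n^2\to0$ weakly in $L^2$. Hence $F[v_n]=F[v]+F[r_n]+o(1)$, and
$$1\leq\|v\|_2^2\,T[v]+(1-\|v\|_2^2)(1-T[v]).$$
This forces $\|v\|_2^2=T[v]=1$. The convergence is thus strong, and $v$ is an optimizer, so it solves~\eqref{eq:EL}.

The multiplier $w(D)$ is bounded on $L^4$ and on every $H^k$. The equation gives $v\in H^2$, and then $v\in H^k$ for all $k$. In particular $w(D)v^2$ vanishes at infinity, and the maximum principle gives $v\leq Ce^{-|x|/2}$. Interior estimates give the same decay for all derivatives. A last translation centers $v$.
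\end{proof}

For the rest of the section $n_3^2=1/3$, so that
$$w=-\beta-\lambda\cos2\theta.$$
Exchanging $x_1$ and $x_2$ reverses the sign of $\lambda$, so we assume $\lambda>0$ and set $\ell=\lambda/\pi$. Given $u$, we write $\rho=u^2$, $\langle\cdot\rangle=\langle\cdot\rangle_u$ and
$$A_1=4\int|\partial_1u|^2,\qquad A_2=4\int|\partial_2u|^2.$$

\begin{lemma}[\textbf{Moments of an optimizer}]\label{lem:moments}\mbox{}\\
Let $u=L^{-1}Q(\cdot/L)$ with $Q\in\cQ$ and $L>0$. Then
\begin{equation}\label{eq:virial}
A_2-A_1=4\lambda\int\sin^22\theta\,|\hat\rho|^2
\end{equation}
and
\begin{equation}\label{eq:moment}
T[u]\int x_2^2\rho+\int x_2^2|\partial_1u|^2\leq\frac78+\ell\,\langle g\rangle,
\end{equation}
where
$$g=\sin^2\phi-3\sin^4\phi+\frac43\sin^6\phi=-\frac5{24}+\frac38\cos2\phi-\frac18\cos4\phi-\frac1{24}\cos6\phi.$$
\end{lemma}

\begin{proof}
Write $T=T[u]=F[u]$ and
$$\tilde w=\xi_2\partial_2w=-\xi_1\partial_1w=\lambda\sin^22\theta\geq0.$$
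The function $u$ minimizes $\|\cdot\|_2^2\,T[\cdot]-F[\cdot]$. Differentiating along $t^{1/2}u(tx_1,x_2)$ at $t=1$ gives $2\int|\partial_1u|^2=\int(w-\tilde w)|\hat\rho|^2=T-\int\tilde w|\hat\rho|^2$, which is~\eqref{eq:virial}.

The convolution kernel of $w(D)$ is the even distribution
$$\cW=-\beta\delta_0+\ell\,\mathrm{p.v.}\frac{\cos2\phi}{|x|^2}.$$
The distributions $x_2^2\cW$ and $x_2^3\partial_2\cW$ are homogeneous of degree $0$, so they have no part supported at the origin:
$$x_2^2\cW=\ell(\sin^2\phi-2\sin^4\phi),\qquad x_2^3\partial_2\cW=\ell(-6\sin^4\phi+8\sin^6\phi).$$
Also, $-x_2\partial_2\cW$ is the kernel of the multiplier $\partial_2(\xi_2w)=w+\tilde w$. For a bounded symbol $h$, put $M[h]=\int h\,|\widehat{x_2\rho}|^2$. The double integrals below are pairings of distributions with Schwartz functions.

We test the equation $-\Delta u+Tu=2(\cW\star\rho)u$ twice. Testing with $x_2^2u$ and using $x_2^2+y_2^2=2x_2y_2+(x_2-y_2)^2$ gives
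\begin{equation}\label{eq:test1}
\int x_2^2|\nabla u|^2-1+T\int x_2^2\rho=2M[w]+\ell\,\langle\sin^2\phi-2\sin^4\phi\rangle.
\end{equation}
Next we test with $\frac13x_2^3\partial_2u+\frac12x_2^2u$, whose product with $2u$ is $\frac13\partial_2(x_2^3\rho)$. Integrating by parts and symmetrizing,
\begin{align}
\int x_2^2|\partial_2u|^2-\frac12&=-\frac16\iint\partial_2\cW(x-y)\,(x_2^3-y_2^3)\,\rho(x)\rho(y)\nonumber\\
&=\frac12M[w+\tilde w]+\ell\,\Big\langle\sin^4\phi-\frac43\sin^6\phi\Big\rangle,\label{eq:test2}
\end{align}
because $x_2^3-y_2^3=3x_2y_2(x_2-y_2)+(x_2-y_2)^3$. Subtracting~\eqref{eq:test2} from~\eqref{eq:test1} yields
\begin{equation}\label{eq:test3}
T\int x_2^2\rho+\int x_2^2|\partial_1u|^2=\frac12+\frac32M[w]-\frac12M[\tilde w]+\ell\,\langle g\rangle.
\end{equation}

Finally, $x_2u$ is orthogonal to $u$. The second variation in this direction reads
$$\int|\nabla(x_2u)|^2+T\int x_2^2\rho-2\int(\cW\star\rho)\,x_2^2\rho-4M[w]\geq0.$$
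By the equation, the first three terms add up to $\int\rho=1$. Thus $M[w]\leq1/4$. Since $M[\tilde w]\geq0$, \eqref{eq:moment} follows from~\eqref{eq:test3}.
\end{proof}

The right sides of~\eqref{eq:virial} and~\eqref{eq:moment} can both be expressed through integrals of $|\hat\rho|^2$ along rays. With $e_\theta=(\cos\theta,\sin\theta)$, define
$$\Phi(t,\theta)=\frac12\sum_\pm\big|2\pi\hat\rho(\sqrt t\,e_{\pm\theta})\big|^2,$$
$$I(\theta)=\int_0^\infty\Phi\,dt,\qquad\Lambda(\theta)=\int_0^\infty\big(\Phi-\mathbf 1_{t<1}\big)\frac{dt}t.$$
A bar denotes the mean over $\theta\in[0,2\pi]$.

\begin{lemma}[\textbf{Bounds along rays}]\label{lem:rays}\mbox{}\\
Let $u$ be a real Schwartz function with $\int\rho=1$, $\int x\rho=0$, $\int x_1^2\rho\leq1$ and $\int x_2^2\rho\leq1$. For bounded even $h(\theta)$ and integers $k\geq1$,
\begin{equation}\label{eq:rayid}
4\pi\int h\,|\hat\rho|^2=\overline{hI},\qquad\langle\cos2k\phi\rangle=(-1)^kk\,\overline{\Lambda\cos2k\theta}.
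\end{equation}
Moreover, for every $\theta$,
\begin{equation}\label{eq:raybounds}
I\geq I_0,\qquad\Lambda\geq\Lambda_0,\qquad\frac I6-\Lambda\geq j\big(A_1\cos^2\theta+A_2\sin^2\theta\big).
\end{equation}
Here
$$I_0=\frac{\pi^2}8-\frac12=0.73370\ldots,\qquad\Lambda_0=2\log\frac\pi2-\int_0^\pi\frac{1-\cos p}{p}\,dp=-0.74511\ldots,$$
and $j(A)=(1+A/6)\log(1+6/A)-\log6$ is convex and decreasing.
\end{lemma}

\begin{proof}
The first identity is integration in polar coordinates. For the second, we use $|2\pi\hat\rho(pe_\theta)|^2=\langle\cos(p\,x\cdot e_\theta)\rangle$ and
$$\int_0^\infty(\cos pz-\mathbf 1_{p<1})\frac{dp}p=-\log|z|-\gamma,\qquad\log|2\cos\alpha|=-\sum_{k\geq1}\frac{(-1)^k}{k}\cos2k\alpha,$$
with $\gamma$ Euler's constant. The integrals over $[0,N]$, $N\geq1$, are bounded by $C+|\log|z||$, so dominated convergence applies. We find
$$\Lambda(\theta)=\mathrm{const}+2\sum_{k\geq1}\frac{(-1)^k}k\langle\cos2k\phi\rangle\cos2k\theta\quad\mbox{in }L^2(0,2\pi).$$

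Let $\sigma_\theta^2=\int(x\cdot e_\theta)^2\rho$. The function equal to $\cos\sqrt y$ on $[0,\pi^2]$ and to $-1$ afterwards is a convex minorant of $\cos\sqrt y$. Jensen's inequality then gives the Mandelstam-Tamm bound~\cite{MT}
$$|2\pi\hat\rho(pe_\theta)|\geq\cos(\sigma_\theta p)\qquad\mbox{for }0\leq\sigma_\theta p\leq\pi/2.$$
Integrating its square,
$$I\geq\frac{I_0}2\sum_\pm\sigma_{\pm\theta}^{-2},\qquad\Lambda\geq\Lambda_0-\frac12\sum_\pm\log\sigma_{\pm\theta}^2.$$
Since $\frac12(\sigma_\theta^2+\sigma_{-\theta}^2)\leq1$, the first two bounds in~\eqref{eq:raybounds} follow by convexity.

For the third, write $f=|2\pi\hat\rho(pe_\theta)|=\int\cos(p\,x\cdot e_\theta-\alpha)\rho$ with a suitable phase $\alpha$. Integration by parts and the Cauchy-Schwarz inequality give
$$pf=-2\int\sin(p\,x\cdot e_\theta-\alpha)\,u\,e_\theta\cdot\nabla u\leq2\|e_\theta\cdot\nabla u\|_2\sqrt{1-f^2}.$$
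Hence $f^2\leq A'/(A'+p^2)$ with $A'=4\|e_\theta\cdot\nabla u\|_2^2$. This bound is concave in $A'$, so averaging over $\pm\theta$ gives $\Phi\leq A/(A+t)$ with $A=A_1\cos^2\theta+A_2\sin^2\theta$. Dropping the non-negative contribution of $t>6$,
$$\frac I6-\Lambda\geq\int_0^6\Big[\frac{\mathbf 1_{t<1}}t-\Big(\frac1t-\frac16\Big)\frac A{A+t}\Big]dt=j(A).$$
This formula also shows that $j$ is convex and decreasing.
\end{proof}

We shall use the following classical facts.
\begin{itemize}
\item The lowest eigenvalue of $-d^2/dx^2+|x|$ on $\R$ is $\alpha_0=1.01879\ldots$, where $-\alpha_0$ is the first zero of $\mathrm{Ai}'$, see~\cite[\S9.9]{DLMF}.
\item Up to translations, $-\Delta R+R=R^3$ has a unique positive solution in $H^1(\R^2)$. It is radial with $R'<0$, and the kernel of $L_+=-\Delta+1-3R^2$ is spanned by $\partial_1R$ and $\partial_2R$, see~\cite{Kwong,Frank}.
\item The best constant in $\int|u|^4\leq\CGN\|u\|_2^2\,T[u]$ is $\CGN=2/\|R\|_2^2=(\pi\cdot1.862\ldots)^{-1}$, see~\cite{Weinstein}. This standard numerical value enters only in Step~3, through $4\pi\CGN<2.15$.
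\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
In Steps~1 to~3 we suppose that some $Q\in\cQ$ violates~\eqref{eq:elong}. We dilate it to a function $u$ with
$$\int x_1^2\rho\leq\int x_2^2\rho=1.$$
Heisenberg's inequality gives $A_1\geq1$. By~\eqref{eq:virial} and Lemma~\ref{lem:rays},
\begin{equation}\label{eq:gap}
A_2-A_1=\ell\,\overline{I\sin^22\theta}\geq\ell I_0/2.
\end{equation}

\noindent\textbf{Step 1: an inequality between $A_1$, $A_2$ and $\ell$.} For every $\kappa>0$ we have $\int|\partial_2u|^2+\kappa\int|x_2|\rho\geq\alpha_0\kappa^{2/3}$. Optimizing in $\kappa$ gives $A_2(\int|x_2|\rho)^2\geq16\alpha_0^3/27>5/8$. On the other hand,
$$\int|x_2|\rho=-2\int|x_2|\,x_1u\,\partial_1u\leq2\Big(\int x_2^2|\partial_1u|^2\Big)^{1/2}.$$
We multiply~\eqref{eq:moment} by $4$ and use~\eqref{eq:rayid} to obtain
\begin{equation}\label{eq:step1}
A_1+A_2+\frac5{8A_2}+\ell\Big(\frac56+\overline{H\Lambda}\Big)\leq\frac72,\qquad H=\frac32\cos2\theta+\cos4\theta-\frac12\cos6\theta.
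\end{equation}

In the variable $y=\cos2\theta$,
$$H=(1+y)(-2y^2+4y-1),\qquad H+\frac72\sin^22\theta=(1+y)^2\Big(\frac52-2y\Big)\geq0.$$
So the negative part of $H$ satisfies $H_-\leq\frac72\sin^22\theta$. Also, $H>0$ exactly when $y>\cos\psi$, where $\psi=\arccos(1-1/\sqrt2)=1.27354\ldots$ Using $\overline H=0$ and $\overline{H\cos2\theta}=3/4$, we compute
$$B:=\overline{H_+}=\overline{H_-}=\frac1\pi\Big(\frac32\sin\psi+\frac12\sin2\psi-\frac16\sin3\psi\Big)=0.57898\ldots$$
and
$$\overline{H_-\cos2\theta}=\frac1\pi\Big(\frac{3\psi}4+\frac{\sin\psi}2+\frac{\sin2\psi}4+\frac{\sin3\psi}6-\frac{\sin4\psi}{16}\Big)-\frac34=-0.264\ldots$$
The last number exceeds $-B/2$. Since $A_2\geq A_1$, the mean of $A_1\cos^2\theta+A_2\sin^2\theta$ with weight $H_-/B$ is therefore at most
$$A:=\frac{A_1+3A_2}4\geq1.$$
Now decompose
$$\frac7{12}I\sin^22\theta+H\Lambda=\Big(\frac7{12}\sin^22\theta-\frac{H_-}6\Big)I+H_+\Lambda+H_-\Big(\frac I6-\Lambda\Big).$$
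The three coefficients on the right are non-negative. By~\eqref{eq:raybounds} and Jensen's inequality for $j$,
$$\frac56+\frac7{12}\overline{I\sin^22\theta}+\overline{H\Lambda}\geq c(A):=\frac56+\Big(\frac7{24}-\frac B6\Big)I_0+B\Lambda_0+Bj(A).$$
By~\eqref{eq:gap}, $A_1+A_2=\frac{19}{12}A_1+\frac5{12}A_2+\frac7{12}\ell\,\overline{I\sin^22\theta}$. Thus~\eqref{eq:step1} implies
\begin{equation}\label{eq:master}
\frac{19}{12}A_1+\frac5{12}A_2+\frac5{8A_2}+\ell\,c(A)\leq\frac72.
\end{equation}

\noindent\textbf{Step 2: the case $\lambda\geq4$.} The function $c$ is convex and decreasing, with $c(1)=0.822\ldots$ and $c(\infty)=0.086\ldots$ In particular $0<c(A)<1$. Its tangent at $3/2$, where $c=0.67251\ldots$ and $c'=-0.23068\ldots$, gives
$$\frac4\pi c(A)\geq1.296-0.294\,A.$$
Write $\ell=4/\pi-\eps$. Then~\eqref{eq:master} implies
$$1.296+1.509\,A_1+0.196\,A_2+\frac5{8A_2}-\eps\,c(A)\leq3.5.$$
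Since $0.196\,A_2+5/(8A_2)\geq0.7$, we obtain
$$0.005+1.509\,(A_1-1)\leq\eps\,c(A).$$
Therefore
\begin{equation}\label{eq:step2}
\eps>0\qquad\mbox{and}\qquad A_1\leq1+\eps.
\end{equation}
The first inequality says that $\lambda<4$. This proves~\eqref{eq:elong} for $\lambda\geq4$.

\medskip

\noindent\textbf{Step 3: the case $\beta\geq-\lambda$.} Here
$$w+\frac\lambda2\sin^22\theta\leq\lambda\Big(2-\frac12(1+\cos2\theta)^2\Big).$$
We integrate against $8|\hat\rho|^2$. By $F[u]=T[u]$ and~\eqref{eq:virial}, the left side gives $A_1+3A_2$. On the right we use $\int\rho^2\leq\CGN(A_1+A_2)/4$ and $I\geq I_0$. The result is
$$A_1+3A_2\leq\ell\Big(4\pi\CGN(A_1+A_2)-\frac32I_0\Big)\leq\ell\big(2.15\,(A_1+A_2)-1.1\big).$$
Since $\ell<4/\pi$, we have $3-2.15\,\ell>0.26$. Rearranging and using~\eqref{eq:gap},
$$(4.3\,\ell-4)A_1\geq1.1\,\ell+0.26\,(A_2-A_1)\geq1.19\,\ell\geq1.51-1.19\,\eps.$$
In particular $4.3\,\ell-4>0$. By~\eqref{eq:step2}, the left side is then at most
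$$(1.48-4.3\,\eps)(1+\eps)\leq1.48-2.8\,\eps.$$
This is a contradiction.

\medskip

\noindent\textbf{Step 4: small $\lambda$.} Let $\lambda_n\downarrow0$, with thresholds $\beta_n$ and arbitrary normalized optimizers $Q_n$. It suffices to prove~\eqref{eq:elong} along a subsequence.

By~\eqref{eq:betac}, $|\beta_n+\CGN^{-1}|\leq\lambda_n$. So $(Q_n)$ is an optimizing sequence for the problem with $\lambda=0$. By Lemma~\ref{lem:compact}, suitable translates $U_n$ of $\sqrt{2|\beta_n|}\,Q_n$ converge to $R$ in $H^1$ after extraction. We choose the translations minimizing $\|U_n-R\|_2$, so that $U_n-R\perp\ker L_+$. If $S$ is the multiplier with symbol $\cos2\theta$ and $\tau_n=\lambda_n/|\beta_n|$, then
$$-\Delta U_n+U_n=\big(U_n^2-\tau_nSU_n^2\big)U_n.$$
It follows that $U_n\to R$ in $H^2$, and that the potential in parentheses converges uniformly to $R^2$. The maximum principle gives $U_n\leq Ce^{-|x|/2}$ uniformly in $n$.

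The function $\eta_n=(U_n-R)/\tau_n$ solves
$$\big(-\Delta+1-U_n^2-U_nR-R^2\big)\eta_n=-(SU_n^2)U_n.$$
The operator on the left differs from $L_+$ by $o(1)$ in norm, and $L_+$ has a bounded inverse on $(\ker L_+)^\perp$. Hence $\eta_n\to\eta$ in $L^2$, where $\eta\perp\ker L_+$ and
$$L_+\eta=-(SR^2)R=G(r)\cos2\phi,\qquad G(r)=R(r)\Big(\frac1{\pi r^2}\int_{|x|<r}R^2-R(r)^2\Big)>0.$$
The formula for $G$ follows from $S=(\partial_1^2-\partial_2^2)\Delta^{-1}$ and Newton's theorem.

Let $L_k=-\partial_r^2-r^{-1}\partial_r+k^2r^{-2}+1-3R^2$. Then $\eta=f(r)\cos2\phi$ with $L_2f=G$. Since $L_1R'=0$ and $R'<0$, we have $L_1\geq0$, hence $L_2\geq3r^{-2}$. Testing $L_2f=G$ with the negative part of $f$ shows that $f\geq0$, and clearly $f\neq0$.

Finally $\int xU_n^2=O(\tau_n)$, so centering changes the second moments by $O(\tau_n^2)$ only. By the uniform decay,
$$\frac{2|\beta_n|}{\tau_n}\int(x_1^2-x_2^2)Q_n^2=\int(x_1^2-x_2^2)(U_n+R)\eta_n+O(\tau_n)\to2\pi\int_0^\infty r^3Rf\,dr>0.\qedhere$$
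\end{proof}

\section{Proof of the existence criterion}\label{sec:exist}

We write the second term of~\eqref{eq:split} in position space. With $K_0$ and $K_2$ the modified Bessel functions, let
$$k_0(r)=\int\frac{s^2}{2\pi}K_0(|s|r)\,d\mu(s),\qquad k_2(r)=\int\frac{s^2}{2\pi}\Big(\frac2{s^2r^2}-K_2(|s|r)\Big)d\mu(s).$$

\begin{lemma}[\textbf{The energy at scale $L$}]\label{lem:scale}\mbox{}\\
If $\|v\|_2=1$ and $u=L^{-1}v((\cdot-x_0)/L)$, then
\begin{multline}\label{eq:scale}
\cE_\beta[u]=\frac1{2L^2}\Big(T[v]-F_{\beta_c}[v]+(\beta-\beta_c)\int v^4\Big)+\int Vu^2\\
-\nu\big\langle k_0(L|x|)\big\rangle_v-\frac b4\big\langle k_2(L|x|)\cos2\phi\big\rangle_v.
\end{multline}
The function $k_0$ is positive and decreasing, $k_2$ is bounded, and there is a constant $c_0$ such that
\begin{align}
k_0(r)&=-\log r+c_0+o(1)&&\mbox{as }r\to0,\label{eq:k0}\\
k_2(r)&=\frac12+\frac{3\pi}4r^2\log r+O\big(r^2(1+\log_+r)\big)&&\mbox{for all }r>0.\label{eq:k2}
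\end{align}
\end{lemma}

\begin{proof}
The multiplier $(|\xi|^2+s^2)^{-1}$ has kernel $K_0(|s|r)/2\pi$, where $r=|x|$. Hence
$$\frac{s^2\cos2\theta}{|\xi|^2+s^2}=(\xi_1^2-\xi_2^2)\Big(\frac1{|\xi|^2}-\frac1{|\xi|^2+s^2}\Big)$$
has kernel
$$\frac1{2\pi}(\partial_1^2-\partial_2^2)\big(\log r+K_0(|s|r)\big)=-\frac{\cos2\phi}{2\pi}\Big(\frac2{r^2}-s^2K_2(|s|r)\Big).$$
Together with~\eqref{eq:split}, this gives~\eqref{eq:scale}.

The functions $K_0$ and $K_2$ decrease to $0$ at infinity. As $z\to0$, see~\cite[\S10.31]{DLMF},
$$K_0(z)=-\log\frac z2-\gamma+o(1),\qquad\frac2{z^2}-K_2(z)=\frac12+\frac{z^2}8\log z+O(z^2).$$
The remaining claims follow by integration, using $\int s^2d\mu=2\pi$ and $\int s^4d\mu=12\pi^2$.
\end{proof}

We now build trial states. Let $Q\in\cQ$, and let $x_0$ be a minimum point of $V$, chosen as in~\eqref{eq:regular} if $V$ is regular. Let $u_L$ be the function $L^{-1}Q((\cdot-x_0)/L)$, multiplied by a fixed smooth cut-off equal to $1$ near $x_0$, and normalized. Its potential energy is $\min V+o(1)$ as $L\to0$, and $\min V+O(L^2)$ if $V$ is regular. Since $Q$ is Schwartz and $m$ is bounded, the cut-off changes the other terms by less than any power of $L$. Lemma~\ref{lem:scale} and dominated convergence give, uniformly for bounded $\beta$,
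\begin{multline}\label{eq:trial}
\cE_\beta[u_L]=\frac{\beta-\beta_c}{2L^2}\int Q^4+\nu\log L-\nu c_0+\min V\\
+\Big\langle\nu\log|x|-\frac b8\cos2\phi\Big\rangle_Q+o(1).
\end{multline}
At the magic angle $\nu=0$ and $b=-2\lambda$. Since $Q$ is centered, $\langle|x|^2\cos2\phi\rangle_Q=2\int(x_1^2-x_2^2)Q^2$. For a regular trap, \eqref{eq:k2} thus gives the expansion announced in~\eqref{eq:intro}:
\begin{equation}\label{eq:trialmagic}
\cE_{\beta_c}[u_L]=\min V+\cG[Q]-\frac{3\pi}4\lambda\Big(\int(x_1^2-x_2^2)Q^2\Big)L^2|\log L|+O(L^2).
\end{equation}

\begin{lemma}[\textbf{Concentrating sequences}]\label{lem:conc}\mbox{}\\
Let $\beta_n\geq\beta_c$, $u_n\geq0$, $\|u_n\|_2=1$ and $\cE_{\beta_n}[u_n]\leq C$. Assume that $L_n=T[u_n]^{-1/2}\to0$. Then, along a subsequence, $\beta_n\to\beta_c$ and
$$v_n=L_nu_n(x_n+L_n\,\cdot)\to Q\quad\mbox{in }H^1$$
for some points $x_n$ and some $Q\in\cQ$. Moreover $\nu\geq0$. If $\nu=0$, then
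\begin{equation}\label{eq:level}
\liminf_{n\to\infty}\cE_{\beta_n}[u_n]\geq\min V+\cG_*.
\end{equation}
The same holds with $V=0$.
\end{lemma}

\begin{proof}
We have $0\leq k_0(L|x|)\leq C+|\log L|+\log_+(1/|x|)$. The last function is integrable and $(v_n)$ is bounded in $L^4$. So the second line of~\eqref{eq:scale} is $O(|\log L_n|)$, and multiplication by $L_n^2$ gives
$$\big(1-F_{\beta_c}[v_n]\big)+(\beta_n-\beta_c)\int v_n^4\to0.$$
Both terms are non-negative. Lemma~\ref{lem:compact} gives $v_n\to Q$, and then $\beta_n\to\beta_c$.

Next, $\langle k_0(L_n|x|)\rangle_{v_n}\geq k_0(L_n)\langle\mathbf 1_{|x|<1}\rangle_{v_n}\to\infty$. For $\nu<0$ this contradicts the energy bound. Finally, the last term of~\eqref{eq:scale} tends to $-\frac b8\langle\cos2\phi\rangle_Q$, which equals $\cG[Q]$ when $\nu=0$. This proves~\eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
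Clearly (i) implies (ii). If (iii) fails, then either $\beta<\beta_c$, or $\beta=\beta_c$ and $\nu>0$. In both cases~\eqref{eq:trial} tends to $-\infty$. So (ii) implies (iii).

Assume (iii), and let $(u_n)$ be a minimizing sequence. Suppose that it is unbounded in $H^1$. Lemma~\ref{lem:conc} then forces
$$\beta=\beta_c,\qquad\nu=0,\qquad E(\beta_c)\geq\min V+\cG_*.$$
For $\nu=0$, the functional $\cG$ is translation invariant and continuous in $H^1$. By Lemma~\ref{lem:compact} it has a minimizer $Q\in\cQ$. We use this $Q$ in~\eqref{eq:trialmagic}. By Item~1, $\cE_{\beta_c}[u_L]<\min V+\cG_*$ for small $L$, a contradiction.

So $(u_n)$ is bounded in $H^1$, and hence $\int Vu_n^2$ is bounded too. Since $V$ is confining, a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2\cap L^4$. The interaction energy converges because $m$ is bounded. The kinetic and potential energies are lower semicontinuous. Thus $u$ is a ground state and $T[u_n]\to T[u]$, so the convergence is strong in $H^1$.
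\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 3]
Let $\cE^0$ be the functional $\cE_{\beta_c}$ without the trap. It is bounded below by~\eqref{eq:scale}. The function
$$\omega(L)=\sup\big\{(\cG_*-\cE^0[u])_+\ \big|\ u\geq0,\ \|u\|_2=1,\ T[u]\geq L^{-2}\big\}$$
is therefore bounded and non-decreasing. By~\eqref{eq:level} with $V=0$, it tends to $0$ as $L\to0$.

Put $\kappa=(4\pi\CGN)^{-1/2}$. Choose a continuous, increasing, unbounded function $f$ with $f(0)=0$ and $f(\kappa L)>2\omega(L)$ for all $L>0$, and set $V(x)=f(|x|)$. For a normalized $u$ and $L=T[u]^{-1/2}$,
$$\int_{|x|<\kappa L}u^2\leq\Big(\pi\kappa^2L^2\int u^4\Big)^{1/2}\leq\frac12.$$
Hence $\cE_{\beta_c}[u]\geq\cG_*-\omega(L)+\frac12f(\kappa L)>\cG_*$. But $E(\beta_c)\leq\cG_*$ by~\eqref{eq:trial}. So $E(\beta_c)=\cG_*$ is not attained.
\end{proof}

\section{Approaching the threshold}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
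Recall that the existence and compactness proved above use~\eqref{eq:regular} and~\eqref{eq:hyp} only when $\beta=\beta_c$ and $\nu=0$.

\medskip

\noindent\textbf{Proof of Item 1.} Let $u$ be a ground state for $E(\beta_c)$. Then
$$\cE_{\beta_c}[u_n]\leq\cE_{\beta_n}[u_n]\leq\cE_{\beta_n}[u]\to E(\beta_c).$$
So $(u_n)$ is a minimizing sequence for $E(\beta_c)$. As shown in Section~\ref{sec:exist}, a subsequence converges in $H^1$ to a ground state.

\medskip

\noindent\textbf{Proof of Item 2.} Put $e_n=\frac\nu2\log(\delta_n/\nu)+\frac\nu2-\nu c_0$. For any $Q'\in\cQ$, the choice $L^2=\nu^{-1}\delta_n\int(Q')^4$ in~\eqref{eq:trial} gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\big(E(\beta_n)-e_n\big)\leq\min V+\cG[Q'].
\end{equation}
In particular $E(\beta_n)\to-\infty$. The energy is bounded below on bounded subsets of $H^1$, so $L_n=T[u_n]^{-1/2}\to0$. Starting from any subsequence, Lemma~\ref{lem:conc} provides points $x_n$ and a profile $Q\in\cQ$ with $v_n\to Q$ after extraction.

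Fix $N>0$. Since $k_0$ is decreasing, \eqref{eq:k0} gives, uniformly in $x$,
$$-k_0(L_n|x|)\geq\log L_n+\log\min(|x|,N)-c_0+o(1).$$
The function $\log\min(|x|,N)$ belongs to $L^\infty+L^2$, so its pair average in $v_n$ converges to that in $Q$. We insert this in~\eqref{eq:scale}, drop the term $T[v_n]-F_{\beta_c}[v_n]\geq0$, and let $N\to\infty$ after $n\to\infty$. With $t_n=\delta_n\int v_n^4/(\nu L_n^2)$, we obtain
\begin{equation}\label{eq:lower}
E(\beta_n)-e_n\geq\frac\nu2\,(t_n-1-\log t_n)+\int Vu_n^2+\cG[Q]+o(1).
\end{equation}
The first term on the right is non-negative, and the second is at least $\min V$. Comparing~\eqref{eq:lower} with~\eqref{eq:upper} proves~\eqref{eq:asymp}, together with
$$\cG[Q]=\cG_*,\qquad t_n\to1,\qquad\int Vu_n^2\to\min V.$$
Since $t_n\to1$, we have $L_n/\eps_n\to1$, which gives the convergence of the profile. Finally $\int Vu_n^2=\int V(x_n+L_ny)v_n(y)^2dy$. By Fatou's lemma, $(x_n)$ is bounded and its limit points minimize $V$.
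\end{proof}

\end{document}
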